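\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\bo}{\mathfrak b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\tM}{\widetilde M}
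\newcommand{\tg}{\tilde\g}

\begin{document}
\title[Free Shapovalov elements and standard operators]
{Free Shapovalov elements\\ and standard invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every standard invariant differential operator on a generalized
flag variety extends to all parabolic geometries of the same type, as a
projection of a single Ricci-corrected derivative. Calderbank, Diemer and
Sou\v cek obtained this for operators attached to long roots of height one. Here
the root is arbitrary, and the weight may be singular or nonintegral. The
projection is given by a noncommutative polynomial which depends polynomially on
the weight and not at all on the parabolic subgroup. We construct it using the
Bethe ansatz, and we also give a closed formula for the operators when the weight
is integral.
\end{abstract}
\maketitle

\section*{Introduction}

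On a generalized flag variety $G/P$, the invariant linear differential operators
between irreducible homogeneous bundles are dual to homomorphisms of generalized
Verma modules. Those which come from inclusions of ordinary Verma modules are
called \emph{standard}. They include the operators of the
Bernstein--Gelfand--Gelfand (BGG) resolutions, but also many whose infinitesimal
character is singular or not integral. Our subject is what becomes of them on a
\emph{parabolic geometry}, a curved manifold modelled on $G/P$. One wants to know
whether an operator extends to such manifolds, and by what formula. Extension is
not automatic: the cube of the Laplacian in dimension four, which is not standard,
has no conformally invariant curved analogue~\cite{Gr}.

Eastwood and Slov\'ak~\cite{ES} gave an algebraic sufficient condition for
extension, known as \emph{strong invariance}, and determined when it holds in
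conformal geometry. See~\cite{Saw} for a geometry of type $E_6$ and~\cite{SS} for
a survey. For general parabolic geometries, the curved BGG
sequences~\cite{CSS4,CD} supply the standard operators of regular integral
character. One can pass from these to singular integral character by
translation~\cite{ER,ES}, and the relative BGG sequences of~\cite{CS2} give
certain singular and nonintegral families directly. As for formulae, Calderbank,
Diemer and Sou\v cek~\cite{CDS}, extending~\cite{CSS3}, introduced the
\emph{Ricci-corrected powers} $D^{(N)}$ of a Weyl connection. They proved that the
operator attached to a root $\al$ is a projection of one of these, provided that
$\al$ is long and has height one with respect to $P$. This leaves out, for
instance, the middle operators of CR geometry and of odd dimensional conformal
geometry, and most of the operators for $G_2$.

We remove both hypotheses. \emph{Every standard operator, for every parabolic
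subgroup and every weight, extends to a strongly invariant operator of the form
$\pi\circ D^{(N)}$} (Theorem~\ref{main}). To our knowledge even the existence of
curved analogues was not known in this generality. The universality of the
formulae in~\cite{CDS} persists in the following form. Given a positive root $\al$
and an integer $k\geq1$, there is one noncommutative polynomial
$\Theta_{\al,k}(\lam)$, depending polynomially on the weight $\lam$, which yields
the projection $\pi$ for all parabolic subgroups at once
(Theorem~\ref{universal}).

The simplest new case shows what is involved. Let $\al=\al_1+\al_2$ be the sum of
two adjacent simple roots, with lowering operators $f_1,f_2$. For a suitable
affine function $u$ of $\lam$, given in \S\ref{trees}, one may take
\begin{equation}\label{example}
\begin{split}
\Theta_{\al,1}&=u\,f_1f_2+(1-u)\,f_2f_1,\\
\Theta_{\al,2}&=u\,f_1^2f_2^2+(1-u)\,f_2^2f_1^2-4u(1-u)\,[f_1,f_2]^2.
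\end{split}
\end{equation}
The operator is obtained by reading $f_i$ as a derivative with respect to the
Cartan connection. Modulo the Serre relations these expressions are the classical
Shapovalov elements~\cite{Sh}. Curvature destroys the Serre relations, however,
and so we need expressions that produce singular vectors already in the
\emph{free} algebra on the $f_i$. The usual constructions of Shapovalov elements
(see~\cite{Hum,Mud}) do not provide them at all weights.

Our source of such expressions is the Bethe ansatz, which is known to work without
the Serre relations~\cite{SV,RV}. The main observation is that one solution of the
Bethe equations for $k=1$ gives, by extraction of $k$th roots, a solution for every
$k$. The weights which escape this construction therefore lie on a proper
algebraic cone which is independent of $k$, and any weight can be translated off
that cone.

The paper is arranged as follows. Section~\ref{standard} reduces the problem to
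the free algebra. Section~\ref{bethe} introduces Bethe vectors, and
section~\ref{solving} shows that the Bethe equations are generically solvable for
every root. Section~\ref{translation} sets up translation in the free algebra. The
main theorems are in section~\ref{construction}, together with a closed formula
for integral weights in which no equations need to be solved.
Section~\ref{scope} contains examples and describes the limits of the results.

\section{Standard operators and the free algebra}\label{standard}

\subsection{Notation}
Let $\g$ be a real semisimple Lie algebra and $\p$ a parabolic subalgebra. Let $P$
be a Lie group with Lie algebra $\p$, acting compatibly on $\g$. We take $P$ to be
connected (but see Remark~\ref{disconnected}). Lie algebras are complexified
without change of notation, and modules are complex.

Fix a Levi factor $\p_0$, a Cartan subalgebra $\h\subset\p_0$ and a Borel
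subalgebra $\bo=\h\oplus\n\subset\p$, with opposite nilpotent subalgebra $\n_-$.
Let $\al_1,\ldots,\al_r$ be the simple roots and $\de$ the half sum of the positive
roots. The Killing form $(\cdot\,,\cdot)$ identifies $\nu\in\h^*$ with
$h_\nu\in\h$, and $|\nu|^2$ means $(\nu,\nu)$, also for complex $\nu$. For each
positive root $\be$ choose root vectors $e_\be,f_\be$ of weights $\be,-\be$ with
$[e_\be,f_\be]=h_\be$. We write $e_i,f_i$ when $\be=\al_i$, and call $\al_i$
\emph{crossed} if $f_i\notin\p$. Let $\m\cong\g/\p$ be the span of the $f_\be$ not
in $\p$, and let $\f\subset\m$ be the $\p_0$-submodule generated by the crossed
$f_i$.

We denote by $\V_\lam$ a finite dimensional irreducible $P$-module whose
\emph{dual} has highest weight $\lam$, with highest weight vector $v_\lam$. (The
labelling in~\cite{CDS} does not pass to the dual.) For a positive root $\al$,
with reflection $\sigma_\al$, and an integer $k\geq1$, put
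\[
H_{\al,k}=\{\lam\in\h^*:(\lam+\de,\al^\vee)=k\}.
\]
If $\lam\in H_{\al,k}$, then $\mu=\lam-k\al$ satisfies
$\mu+\de=\sigma_\al(\lam+\de)$.

\subsection{Standard operators}\label{verma}
We use the following theorem of Verma and Bernstein--Gelfand--Gelfand
\cite[4.2, 4.6, 5.1]{Hum}. A nonzero homomorphism of Verma modules
$M(\mu)\to M(\lam)$ is injective and unique up to scale. It exists if and only if
there is a chain
\begin{equation}\label{chain}
\lam=\lam_0,\ \lam_1,\ \ldots,\ \lam_m=\mu,\qquad
\lam_{j-1}\in H_{\ga_j,k_j},\quad \lam_j=\lam_{j-1}-k_j\ga_j.
\end{equation}
Given $\V_\lam$ and $\V_\mu$, such a homomorphism descends to the generalized Verma
modules $U(\g)\otimes_{U(\p)}\V^*_\mu\to U(\g)\otimes_{U(\p)}\V^*_\lam$
\cite{Lep}. The dual differential operator on the flat model is the \emph{standard
operator} from $\V_\lam$ to $\V_\mu$. It may be zero; see~\cite{Boe} for a
criterion.

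\subsection{Strongly invariant operators}\label{strong}
A parabolic geometry is a principal $P$-bundle $\cG\to M$ with a $\g$-valued Cartan
connection $\theta$. We impose no regularity or normality condition. Sections of
$V_\lam=\cG\times_P\V_\lam$ are equivariant functions $s\colon\cG\to\V_\lam$. For
$X\in\g$ let $\nabla_X$ be differentiation along $\theta^{-1}(X)$. Then
$[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}$ whenever $X\in\p$. Hence functions on $\cG$
form a module over the quotient $\bar U$ of the tensor algebra $T(\g)$ by the
relations $XY-YX=[X,Y]$ for $X\in\p$, $Y\in\g$.

We recall some facts from~\cite{ES,SS}. One has $\bar U\cong T(\m)\otimes U(\p)$.
The \emph{semiholonomic Verma module}
\[
\bar M(\lam)=\bar U\otimes_{U(\p)}\V_\lam^*\cong T(\m)\otimes\V^*_\lam
\]
consists of the linear forms on semiholonomic jets: the element
$X_1\cdots X_j\otimes v$ sends $s$ to
$\nabla_{X_1}\cdots\nabla_{X_j}\langle v,s\rangle$. A $P$-homomorphism
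$\V^*_\mu\to\bar M(\lam)$ therefore defines an operator from $V_\lam$ to $V_\mu$ on
every parabolic geometry of type $(\g,P)$. These are the \emph{strongly invariant}
operators. On the flat model only the image in $U(\g)\otimes_{U(\p)}\V_\lam^*$
matters.

A Weyl structure reduces $\cG$ to the Levi factor. The Ricci-corrected derivative
$D^{(j)}s$ is the restriction to this reduction of
\[
(X_1,\ldots,X_j)\longmapsto\nabla_{X_1}\cdots\nabla_{X_j}s,\qquad X_l\in\m.
\]
An explicit recursion for $D^{(j)}$, in terms of the Weyl connection and its
normalized Ricci curvature, is given in \cite[\S4]{CDS}.

\subsection{Verma modules without Serre relations}
Let $\tg$ be the Lie algebra generated by $\bo$ and symbols $f_1,\ldots,f_r$,
subject to $[h,f_i]=-\al_i(h)f_i$ for $h\in\h$ and $[e_i,f_j]=\de_{ij}h_{\al_i}$.
Then $\tg=\tilde\n_-\oplus\bo$, where $\tilde\n_-$ is the free Lie algebra on the
$f_i$ (see \cite[Theorem 1.2]{Kac}). There is a surjection $\tg\to\g$, whose kernel
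lies in $\tilde\n_-$, and a homomorphism $U(\tg)\to\bar U$.

Write $\cA=U(\tilde\n_-)=\C\langle f_1,\ldots,f_r\rangle$. For a $\bo$-module $E$
put $\tM(E)=U(\tg)\otimes_{U(\bo)}E\cong\cA\otimes E$. In
$\tM(\lam):=\tM(\C_\lam)=\cA v_\lam$ we have
\begin{equation}\label{action}
e_i\,f_{j_1}\cdots f_{j_n}v_\lam=\sum_{l:\,j_l=i}
(\lam-\al_{j_{l+1}}-\cdots-\al_{j_n},\al_i)\,
f_{j_1}\cdots\widehat{f_{j_l}}\cdots f_{j_n}v_\lam.
\end{equation}
Let $\eps\colon\cA\to\C$ be the homomorphism with $\eps(f_i)=1$ for all $i$, that
is, the sum of the coefficients. It kills commutators, so it factors through
$U(\n_-)$.

\begin{defn}
A \emph{free Shapovalov element} for $(\lam,\mu)$ is an element $\Theta\in\cA$ of
weight $\mu-\lam$ such that $\eps(\Theta)=1$ and $e_i\Theta v_\lam=0$ in
$\tM(\lam)$ for all $i$.
\end{defn}

Such an element defines a homomorphism $\tM(\mu)\to\tM(\lam)$. The induced map
$M(\mu)\to M(\lam)$ is nonzero because $\eps(\Theta)\neq0$. If $\Theta'$ is a free
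Shapovalov element for $(\mu,\nu)$, then $\Theta'\Theta$ is one for $(\lam,\nu)$.

\begin{prop}\label{reduction}
Let $\V_\lam,\V_\mu$ be irreducible $P$-modules and $\Theta$ a free Shapovalov
element for $(\lam,\mu)$. Let $N$ be the number of crossed simple roots in
$\lam-\mu$, counted with multiplicity. Then there is a $\p_0$-homomorphism
$\pi\colon(\otimes^N\f^*)\otimes\V_\lam\to\V_\mu$ such that $\cD=\pi\circ D^{(N)}$
is strongly invariant and
\begin{equation}\label{formula}
\langle v_\mu,\cD s\rangle=
\Theta(\nabla_{f_1},\ldots,\nabla_{f_r})\langle v_\lam,s\rangle.
\end{equation}
On the flat model, $\cD$ is the standard operator.
\end{prop}
\begin{proof}
The image $\bar v$ of $\Theta v_\lam$ in $\bar M(\lam)$ has weight $\mu$ and is
killed by $\n$. An uncrossed $f_i$ preserves $(\otimes^j\f)\otimes\V_\lam^*$, and a
crossed one raises $j$ by one. Hence $\bar v$ lies in the finite dimensional
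$\p_0$-module $(\otimes^N\f)\otimes\V_\lam^*$, and $v_\mu\mapsto\bar v$ extends to
a $\p_0$-homomorphism on $\V_\mu^*$. The nilradical of $\p$ is an ideal which kills
$\bar v$, so it kills the whole image. We thus have a $P$-homomorphism
$\V_\mu^*\to\bar M(\lam)$, and we take $\pi$ to be its transpose. The last
assertion holds because the image of $\Theta v_\lam$ in $M(\lam)$ is a nonzero
singular vector of weight $\mu$.
\end{proof}

\section{Bethe vectors}\label{bethe}

Let $\be_1,\ldots,\be_n$ be simple roots, with repetitions allowed, and let
$t_1,\ldots,t_n$ be distinct nonzero complex numbers. Define
\begin{equation}\label{B}
B(t)=\sum_{(p_1,\ldots,p_n)}\ \Bigl(\prod_{l=1}^{n-1}
\frac{t_{p_l}}{t_{p_l}-t_{p_{l+1}}}\Bigr)f_{\be_{p_1}}\cdots f_{\be_{p_n}}\in\cA,
\end{equation}
where the sum is over all orderings of $\{1,\ldots,n\}$. Up to normalization this
is the weight function of~\cite{SV,RV}, and the next lemma is a special case of
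their computations. We include the short proof.

\begin{lemma}\label{bethevector}
Put $\ga=\be_1+\cdots+\be_n$, and suppose that
\begin{equation}\label{BE}
(\lam+\de-\tfrac12\ga,\be_p)=\frac12\sum_{q\neq p}(\be_p,\be_q)\,
\frac{t_p+t_q}{t_p-t_q}\qquad(1\leq p\leq n).
\end{equation}
Then $B(t)$ is a free Shapovalov element for $(\lam,\lam-\ga)$.
\end{lemma}
\begin{proof}
Fix $p$ and an ordering $q_1,\ldots,q_{n-1}$ of the other indices. Put $u_0=0$,
$u_n=1$, and $u_l=t_p/(t_p-t_{q_l})$ for $0<l<n$. Inserting $p$ after the first $j$
entries multiplies the coefficient of the ordering in~\eqref{B} by $u_{j+1}-u_j$.
These factors sum to $1$ over $0\leq j<n$, so $\eps(B(t))=1$ by induction on $n$.

Now compute $e_iB(t)v_\lam$ by~\eqref{action}. Collect the terms in which an index
$p$ with $\be_p=\al_i$ is deleted and the ordering $q_1,\ldots,q_{n-1}$ remains.
Their sum is a multiple of
\[
\sum_{j=0}^{n-1}(u_{j+1}-u_j)\Bigl(\lam-\sum_{l>j}\be_{q_l},\be_p\Bigr)
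=(\lam,\be_p)-\sum_{q\neq p}(\be_p,\be_q)\frac{t_p}{t_p-t_q}.
\]
Since $(\de,\be_p)=\frac12|\be_p|^2$, this vanishes by~\eqref{BE}.
\end{proof}

Write a positive root as a sum of simple roots, $\al=\be_1+\cdots+\be_n$. For
$\xi\in\al^\perp\subset\h^*$, the \emph{Bethe equations of $\al$ with slope $\xi$}
are
\begin{equation}\label{slope}
(\xi,\be_p)=\frac12\sum_{q\neq p}(\be_p,\be_q)\,\frac{x_p+x_q}{x_p-x_q}
\qquad(1\leq p\leq n).
\end{equation}
By a solution we always mean one in which \emph{all} the $x_p$ are distinct and
nonzero. The \emph{slope} of a weight $\lam\in H_{\al,k}$ is
\[
\xi(\lam)=\frac{\lam+\de}{(\lam+\de,\al^\vee)}-\frac\al2\ \in\ \al^\perp.
\]
It depends only on the line through $\lam+\de$.

Given $x$, let $B_k(x)$ be the element~\eqref{B} formed from the $kn$ numbers $t$
which satisfy $t^k=x_p$ for some $p$, the $k$th roots of $x_p$ being labelled by
$\be_p$. It depends holomorphically on $x$.

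\begin{prop}\label{roots}
If $\lam\in H_{\al,k}$ and $x$ solves~\eqref{slope} with slope $\xi(\lam)$, then
$B_k(x)$ is a free Shapovalov element for $(\lam,\lam-k\al)$.
\end{prop}
\begin{proof}
The $kn$ numbers are distinct and nonzero. If $t^k=x_p$ and $q\neq p$, then
\[
\sum_{t'^k=x_q}\frac{t+t'}{t-t'}=k\,\frac{x_p+x_q}{x_p-x_q},\qquad
\sum_{t'^k=x_p,\ t'\neq t}\frac{t+t'}{t-t'}=0.
\]
As $\lam+\de-\frac12k\al=k\,\xi(\lam)$, each equation in~\eqref{BE} is $k$ times an
equation in~\eqref{slope}.
\end{proof}

Bethe equations with a nonintegral weight at the origin were studied in~\cite{MV},
and a version with cyclotomic symmetry in~\cite{VY}. What matters for us is that
$k$ has disappeared from~\eqref{slope}.

\section{Solving the Bethe equations}\label{solving}

The requirement that the $x_p$ be distinct is essential even when
$(\be_p,\be_q)=0$, because the corresponding generators of $\cA$ do not commute.
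Our aim in this section is to show that it can always be met.

\begin{prop}\label{generic}
For every positive root $\al$ there is a nonempty Zariski open set
$U_\al\subset\al^\perp$ such that, near each point of $U_\al$, the
equations~\eqref{slope} have a solution depending holomorphically on $\xi$.
\end{prop}

We use repeatedly the following form of Rouch\'e's theorem. Suppose that a system
of $m$ holomorphic equations in $m$ unknowns depends holomorphically on parameters,
and has an isolated solution for one value of the parameters. Then it has an
isolated solution nearby for all nearby values.

We first treat a limiting form of the equations. Let $\be_1,\ldots,\be_n$ be any
vectors in $\h^*$, called \emph{charges}, and let $\xi$ be orthogonal to their sum.
An \emph{equilibrium in the field $\xi$} is a solution, with distinct entries, of
\begin{equation}\label{equil}
\sum_{q\neq p}\frac{(\be_p,\be_q)}{z_p-z_q}=(\xi,\be_p)\qquad(1\leq p\leq n)
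\end{equation}
which is isolated modulo simultaneous translation of the $z_p$. The equations sum
to zero, so this is a system of $n-1$ equations in $n-1$ unknowns. A single charge
orthogonal to $\xi$ is trivially in equilibrium.

\begin{lemma}\label{glue}
Partition the charges into clusters $I_c$, with total charges $\ga_c$. Suppose that
each cluster has an equilibrium in one and the same field $\zeta$, and that the
charges $\ga_c$ have an equilibrium in a field $\xi$. Then, for small $\tau\neq0$,
the charges $\be_p$ have an equilibrium in the field $\xi+\zeta/\tau$.
\end{lemma}
\begin{proof}
Write $z_p=Z_c+\tau w_p$ for $p\in I_c$, with $\sum_cZ_c=0$ and
$\sum_{p\in I_c}w_p=0$. For $\tau\neq0$ these are coordinates on configurations
modulo translation. Replace~\eqref{equil} by the following equivalent system. For
all clusters but one, take the sum of the equations in that cluster. In each
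cluster, take also all the equations but one, multiplied by $\tau$.

In the sums, the interactions within a cluster cancel, and $(\zeta,\ga_c)=0$. Hence
the new system is holomorphic at $\tau=0$. There it decouples into the equations
for the $Z_c$ in the field $\xi$ and, for each $c$, those for the $w_p$,
$p\in I_c$, in the field $\zeta$. It thus has an isolated solution at $\tau=0$,
which persists. The resulting $z_p$ are distinct when $\tau$ is small and nonzero.
\end{proof}

\begin{lemma}\label{path}
Let $\be_1,\ldots,\be_m$, $m\geq2$, be the consecutive simple roots along a path in
the Dynkin diagram. They have an equilibrium in any field $\zeta$ for which the
numbers $(\zeta,\be_l)$ are $1,0,\ldots,0,-1$.
\end{lemma}
\begin{proof}
The sum of the first $l$ equations says that
$z_{l+1}-z_l=-(\be_l,\be_{l+1})$. This is positive, and these relations determine
$z$ up to translation.
\end{proof}

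\begin{lemma}\label{ranktwo}
Let $\al_L$ and $\al_S$ be the long and short simple roots of $B_2$ or $G_2$, and
let $\al$ be a positive root other than $\al_L$, $\al_S$, $\al_L+\al_S$. Then the
simple roots of $\al$, taken with multiplicity, have an equilibrium in some field.
\end{lemma}
\begin{proof}
Rescale so that $|\al_S|^2=2$, $(\al_L,\al_S)=-d$ and $|\al_L|^2=2d$, where $d$ is
$2$ or $3$. Let $y(z)$ be the monic polynomial whose zeros are the positions of the
short charges.

Suppose first that $\al=\al_L+m\al_S$ with $2\leq m\leq d$. Take $(\xi,\al_S)=1$
and put the long charge at $0$. Its equation follows from the others, which say
that
\begin{equation}\label{short}
\frac{y''}{y'}-\frac dz=1\quad\text{at the zeros of }y.
\end{equation}
Comparing leading coefficients, this means that $zy''-(z+d)y'+my=0$. For
$y=\sum c_jz^j$ we obtain $(j+1)(d-j)c_{j+1}=(m-j)c_j$, $0\leq j<m$. So there is
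exactly one monic solution of degree $m$, and $y(0)\neq0$. Its zeros are simple, by
uniqueness for the differential equation at $z\neq0$.

It remains to treat $\al=2\al_L+3\al_S$, with $d=3$. Take $(\xi,\al_L)=3$ and
$(\xi,\al_S)=-2$, and let $g$ be the monic quadratic vanishing at the long charges.
The equations are
\[
\frac{g''}{g'}-\frac{y'}y=1\ \text{ at the zeros of }g,\qquad
\frac{y''}{y'}-3\,\frac{g'}g=-2\ \text{ at the zeros of }y.
\]
For given $g$, the first set imposes two independent linear conditions on
polynomials $y$ of degree at most three. By substitution, the polynomials
$(\ell+\ell')g-\ell g'$ with $\deg\ell\leq1$ satisfy them, so these are all the
solutions. After a translation we may suppose that $\ell=z$, so that
$y=(z+1)g-zg'$.

At a zero of $y$ we then have $z\neq0$ and $g'/g=1+1/z$. The second set of
equations becomes~\eqref{short} with $m=d=3$. Hence necessarily
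\[
y=z^3+3z^2+6z+6,\qquad g=z^2+4z+6.
\]
Conversely, these satisfy $y=(z+1)g-zg'$. They have simple zeros, and no common
zero because $g$ is prime to $zg'$. So there is exactly one solution up to
translation.
\end{proof}

\begin{lemma}\label{allroots}
In any reduced root system, the simple roots of a positive root $\al$, taken with
multiplicity, have an equilibrium in some field $\xi\in\al^\perp$.
\end{lemma}
\begin{proof}
We use induction on the rank $r$, the case $r=1$ being trivial. We may assume that
$\al=\sum n_i\al_i$ with all $n_i>0$. The root system is then irreducible.

Suppose that $n_i=n_j$ for some $i\neq j$. Let $\zeta$ take the value $1$ on
$\al_i$, $-1$ on $\al_j$, and $0$ on the other simple roots. Then $\al$ lies in the
subsystem $\Delta_1$ of roots orthogonal to $\zeta$. Let $\ga\in\Delta_1$ be the
sum of the simple roots along the path from $\al_i$ to $\al_j$. A positive root of
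$\Delta_1$ which involves $\al_i$ or $\al_j$ involves both, and hence the whole
path. So $\ga$ is a simple root of $\Delta_1$. Since $\Delta_1$ has rank at most
$r-1$, its simple roots are $\ga$ and the $\al_l$ with $l\neq i,j$.

Expressing $\al$ in this basis partitions the charges into copies of the path and
single charges $\al_l$. Each of these clusters has an equilibrium in the field
$\zeta$, by Lemma~\ref{path}. The total charges have an equilibrium by induction,
and Lemma~\ref{glue} applies.

Otherwise the $n_i$ are distinct, so one of them is at least $r$. The largest
coefficient of a root is $1$ in type $A$, $2$ in types $B,C,D$, and $3,4,6,4,3$ in
types $E_6,E_7,E_8,F_4,G_2$ respectively. This leaves $B_2$ and $G_2$, which are
covered by Lemma~\ref{ranktwo}, and $F_4$. In $F_4$ the coefficients must be
$1,2,3,4$ in some order. The only root of height $10$ is, in Bourbaki's numbering,
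\[
\al=\al_1+3\al_2+4\al_3+2\al_4=(\al_1+\al_2)+2\al_3+2(\al_2+\al_3+\al_4).
\]
The three roots on the right form a basis of a subsystem of type $C_3$, of which
$\al$ is the highest root. Let $\zeta$ take the values $1,-1,0,1$ on
$\al_1,\ldots,\al_4$. Each of the three kinds of cluster has an equilibrium in this
field, by Lemma~\ref{path}, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Take an equilibrium in a field $\xi_0$, and consider the equations
\[
\sum_{q\neq p}(\be_p,\be_q)\,\frac\tau2\coth\frac{\tau(z_p-z_q)}2=(\xi,\be_p).
\]
They again sum to zero for $\xi\in\al^\perp$. They are holomorphic at $\tau=0$,
where they reduce to~\eqref{equil}. So for some small $\tau\neq0$ they have a
solution near the equilibrium for all $\xi$ near $\xi_0$. The numbers
$x_p=e^{\tau z_p}$ are distinct, and solve~\eqref{slope} with slope $\xi/\tau$.

Thus the algebraic variety of solutions $(x,\xi)$ projects onto a subset of
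$\al^\perp$ with nonempty interior, and one of its irreducible components dominates
$\al^\perp$. By generic smoothness, the projection is a submersion on a nonempty
smooth Zariski open subset of that component. Let $U_\al$ be the image of this
subset.
\end{proof}

\section{Translation}\label{translation}

We now adapt the curved translation principle~\cite{ER,ES} to $\tg$, using an
analogue of the curved Casimir operator of~\cite{CS1}. To define the latter we need
representatives in $\tg$ of all the root vectors.

\begin{lemma}\label{section}
The projection $\tg\to\g$ has a $\bo$-equivariant linear section $\jmath$. It is
the identity on $\bo$.
\end{lemma}
\begin{proof}
Let $X$ be a $\g$-module which is $\h$-semisimple and locally $\n$-finite. We claim
that every extension $0\to X\to Y\to\C_0\to0$ of $\h$-semisimple $\bo$-modules
splits. Induce to $\g$ and push out along $U(\g)\otimes_{U(\bo)}X\to X$. This gives
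an extension of $M(0)$ by $X$, in which $Y$ is the preimage of the highest weight
line. The submodule generated by a weight zero lift of $v_0$ belongs to category
$\mathcal O$ and maps onto $M(0)$. Since $M(0)$ is projective in $\mathcal O$
\cite[3.8]{Hum}, the claim follows.

Let $K_1=\ker(\tg\to\g)$ and $K_{j+1}=[K_1,K_j]$. Each $(K_j/K_{j+1})\otimes\g^*$
is a $\g$-module of the kind just considered. So the $\bo$-invariant element
$\mathrm{id}\in\g\otimes\g^*$ lifts successively to an invariant element of each
$(\tg/K_j)\otimes\g^*$. For large $j$ all the weights of $K_j\otimes\g^*$ have
negative height, and then a weight zero lift to $\tg\otimes\g^*$ is invariant. This
is $\jmath$. It is the identity on $\bo$ because the weights of $K_1$ are negative.
\end{proof}

Let $X_a,X^a$ be dual bases of $\g$. The element
$C=|\de|^2+\sum_a\jmath(X_a)\jmath(X^a)$ of $U(\tg)$ commutes with $\bo$. Right
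multiplication by it is therefore a $\tg$-endomorphism of $\tM(E)$, natural in $E$,
which we also call $C$. Since $[e_\be,\jmath(f_\be)]=h_\be$, for $v\in E$ of weight
$\nu$ we have
\begin{equation}\label{casimir}
C(A\otimes v)=|\nu+\de|^2A\otimes v+2\sum_{\be>0}A\,\jmath(f_\be)\otimes e_\be v.
\end{equation}
On the quotient $U(\g)\otimes_{U(\bo)}E$ it induces the action of a central element
of $U(\g)$.

\begin{prop}\label{translate}
Let $\lam_0\in H_{\al,k}$. Let $\eta$ be an integral weight in an open Weyl chamber
whose closure contains $\operatorname{Re}(\lam_0+\de)$, and put
$k'=k+(\eta,\al^\vee)>k$. For $\lam\in H_{\al,k}$ near $\lam_0$, every free
Shapovalov element $\Theta'$ for $(\lam+\eta,\lam+\eta-k'\al)$ determines a free
Shapovalov element $\Theta$ for $(\lam,\lam-k\al)$. If $\Theta'$ depends
holomorphically on $\lam$, so does $\Theta$.
\end{prop}
\begin{proof}
Put $\mu=\lam-k\al$, $\lam'=\lam+\eta$ and
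$\mu'=\lam'-k'\al=\mu+\sigma_\al\eta$. Let $\phi\colon\tM(\mu')\to\tM(\lam')$ be
the homomorphism defined by $\Theta'$. Let $F$ be the finite dimensional
irreducible $\g$-module with extremal weight $-\eta$, and let $w,w'\in F$ be
nonzero vectors of weights $-\eta$, $-\sigma_\al\eta$.

The weights of $F$ have the form $-\eta+\ga$, where $\ga$ is a sum of roots which
are positive on the chosen chamber. For $\ga\neq0$ we have
\[
\operatorname{Re}\bigl(|\lam_0+\de+\ga|^2-|\lam_0+\de|^2\bigr)
=2\bigl(\operatorname{Re}(\lam_0+\de),\ga\bigr)+|\ga|^2>0.
\]
So for $\lam$ near $\lam_0$ we can form the product, over these nonzero $\ga$,
\[
Q=\prod_{\ga}\frac{C-|\lam+\de+\ga|^2}{|\lam+\de|^2-|\lam+\de+\ga|^2}.
\]

For any $\nu$, the map $A\otimes v\mapsto A(v_\nu\otimes v)$ identifies
$\tM(\C_\nu\otimes F)$ with $\tM(\nu)\otimes F$, since it is unitriangular with
respect to word length. The weights of $\C_{\lam'}\otimes F$ are the $\lam+\ga$.
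Those of $\C_{\mu'}\otimes F$ are the $\mu+\sigma_\al\ga$, and
$|\mu+\de+\sigma_\al\ga|^2=|\lam+\de+\ga|^2$. In both cases $\ga=0$ occurs with
multiplicity one.

Filter each of these two $\bo$-modules by submodules whose successive quotients are
its weight spaces. By~\eqref{casimir}, $Q$ is an idempotent on the induced module.
It acts as the identity on the subquotient with $\ga=0$ and as zero on the others.
Hence
\[
Q\bigl(\tM(\lam')\otimes F\bigr)\cong\tM(\lam),\qquad
Q\bigl(\tM(\mu')\otimes F\bigr)\cong\tM(\mu),
\]
with highest weight vectors $Q(v_{\lam'}\otimes w)$ and $Q(v_{\mu'}\otimes w')$
respectively. There is therefore a unique $\Theta_0\in\cA$ with
\begin{equation}\label{translated}
\Theta_0\,Q(v_{\lam'}\otimes w)=Q\,(\phi\otimes1)\,Q(v_{\mu'}\otimes w'),
\end{equation}
and $\Theta_0v_\lam$ is a vector of weight $\mu$ killed by $\n$. In fact $\Theta_0$
is the coefficient of $w$ when the right hand side is written in
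$\tM(\C_{\lam'}\otimes F)=\cA\otimes F$. It depends holomorphically on $\lam$ if
$\Theta'$ does.

It remains to show that $\eps(\Theta_0)\neq0$, for then
$\Theta=\Theta_0/\eps(\Theta_0)$ is as required. Pass to the quotient $\g$-modules.
For an $\n_-$-module $X$ put $X_\eps=X/\sum_i(f_i-1)X$. Then $M(\nu)_\eps=\C$, and
$\phi$ induces multiplication by $\eps(\Theta')=1$.

The module $F$ has a flag of $\n_-$-submodules with trivial one dimensional
quotients. The induced flags of $M(\mu')\otimes F$ and $M(\lam')\otimes F$ split
over $U(\n_-)$, since their quotients are free. It follows that
$(\phi\otimes1)_\eps$ is unitriangular, and so is an isomorphism. Now $Q$ acts
through the centre of $U(\g)$, so the map $M(\mu)\to M(\lam)$ defined by $\Theta_0$
is a direct summand of $\phi\otimes1$. It too induces an isomorphism, and this
isomorphism is multiplication by $\eps(\Theta_0)$.
\end{proof}

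\section{Construction of the standard operators}\label{construction}

We can now prove the main results. The first involves only the root system.

\begin{thm}\label{universal}
Let $\al$ be any positive root and $k\geq1$ an integer.
\begin{enumerate}
\item[(i)] For every $\lam\in H_{\al,k}$ there is a free Shapovalov element for
$(\lam,\lam-k\al)$. If $\xi(\lam)\in U_\al$, one is given by $B_k(x)$, where $x$
solves~\eqref{slope}. In general one is obtained by applying~\eqref{translated} to
an element $B_{k'}(x)$.
\item[(ii)] There is a polynomial map $\Theta_{\al,k}\colon H_{\al,k}\to\cA$, with
rational coefficients, such that $\Theta_{\al,k}(\lam)$ is a free Shapovalov
element for $(\lam,\lam-k\al)$ at every point $\lam\in H_{\al,k}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The case $\xi(\lam)\in U_\al$ follows from Propositions~\ref{roots}
and~\ref{generic}. Now fix any $\lam_0\in H_{\al,k}$. The set of $\nu\in\h^*$ with
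\[
(\nu,\al^\vee)\neq0\quad\text{and}\quad
\frac{\nu}{(\nu,\al^\vee)}-\frac\al2\in U_\al
\]
is nonempty and Zariski open in $\h^*$. The integral weights in an open Weyl
chamber are Zariski dense. So we can choose $\eta$ as in
Proposition~\ref{translate} such that $\lam_0+\de+\eta$ belongs to this set, that
is, $\xi(\lam_0+\eta)\in U_\al$.

For $\lam\in H_{\al,k}$ near $\lam_0$, Proposition~\ref{generic} gives a solution
$x(\lam)$ with slope $\xi(\lam+\eta)$, holomorphic in $\lam$. We apply
Proposition~\ref{roots}, and then Proposition~\ref{translate}, to
$\Theta'=B_{k'}(x(\lam))$. This gives free Shapovalov elements for
$(\lam,\lam-k\al)$ which depend holomorphically on $\lam$ near $\lam_0$.

(ii) By~\eqref{action}, the conditions $e_i\Theta v_\lam=0$ and $\eps(\Theta)=1$
form a finite linear system $L\Theta=b$ over the polynomial ring
$R=\C[H_{\al,k}]$, and this system is defined over $\Q$. We have just solved it in
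power series at every point. So the class of $b$ in the finitely generated
$R$-module $\operatorname{coker}L$ vanishes in the completion at each maximal
ideal. By Krull's intersection theorem it vanishes in each localization, and hence
it is zero. Thus there is a solution over $R$. Applying a $\Q$-linear retraction
$\C\to\Q$ to its coefficients gives one over $\Q$.
\end{proof}

\begin{thm}\label{main}
Let $\p\subset\g$ be any parabolic subalgebra, and let $\V_\lam,\V_\mu$ be
irreducible $P$-modules such that $M(\mu)\subset M(\lam)$. Let $N$ be the number of
crossed simple roots in $\lam-\mu$, counted with multiplicity. Then the standard
operator from $\V_\lam$ to $\V_\mu$ extends to all parabolic geometries of type
$(\g,P)$ as a strongly invariant operator
\[
\pi\circ D^{(N)},\qquad \pi\colon(\otimes^N\f^*)\otimes\V_\lam\to\V_\mu.
\]
If $\lam\in H_{\al,k}$ and $\mu=\lam-k\al$, this operator is given
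by~\eqref{formula} with $\Theta=\Theta_{\al,k}(\lam)$. In general it is given
by~\eqref{formula} with
\[
\Theta=\Theta_{\ga_m,k_m}(\lam_{m-1})\cdots\Theta_{\ga_1,k_1}(\lam_0)
\]
for any chain~\eqref{chain}.
\end{thm}
\begin{proof}
By Theorem~\ref{universal} the product is a free Shapovalov element for
$(\lam,\mu)$, whether or not the intermediate weights are dominant for $\p$. Now
apply Proposition~\ref{reduction}.
\end{proof}

\begin{rem}\label{disconnected}
Suppose that $P$ has finitely many components, that $\V_\lam$ and $\V_\mu$ are
irreducible under $\p$, and that the standard operator is $P$-invariant. Averaging
$\pi$ over the components then gives an extension of the same form.
\end{rem}

For integral weights there is a formula in which no equations need to be solved, at
the price of using all the root vectors. Call an inclusion
$M(\mu)\subsetneq M(\lam)$ \emph{primitive} if no Verma module lies strictly in
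between. By \S\ref{verma} we then have $\lam\in H_{\al,k}$ and $\mu=\lam-k\al$ for
some $\al$ and $k$. Every proper inclusion is a composite of primitive ones, and
the arrows of the BGG resolutions are primitive.

The sum below has the shape of the solution of the equation of~\cite{ABRR}, from
which Mudrov~\cite{Mud} obtains Shapovalov elements in the flat case. Its curved
counterpart is the construction of operators from Casimirs in~\cite{CS1}. The new
point is a choice of auxiliary module for which neither the denominators nor the
result can vanish.

\begin{thm}\label{closed}
Let $\lam$ be integral, regular or not, and let $M(\mu)\subset M(\lam)$ be
primitive, with $\mu=\lam-k\al$. Let $F$ be the finite dimensional irreducible
$\g$-module with extremal weights $a=\lam+\de$ and $b=\mu+\de$. Let $w_b\in F$ and
$w_a^*\in F^*$ be nonzero vectors of weights $b$ and $-a$. Put
$c(\ga)=\frac12(|b|^2-|b+\ga|^2)$ and
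\begin{equation}\label{Omega}
\Omega=\sum_{\be_1+\cdots+\be_\ell=k\al}
\frac{\langle w_a^*,e_{\be_\ell}\cdots e_{\be_1}w_b\rangle}
{c(\be_1)\,c(\be_1+\be_2)\cdots c(\be_1+\cdots+\be_{\ell-1})}\,
f_{\be_1}\cdots f_{\be_\ell}\ \in\bar U,
\end{equation}
summed over the sequences of positive roots for which the numerator is nonzero.
Then all the factors in the denominators are positive. For irreducible $P$-modules
$\V_\lam,\V_\mu$, the formula
$\langle v_\mu,\cD s\rangle=\Omega(\nabla)\langle v_\lam,s\rangle$ defines a
strongly invariant extension of the standard operator.
\end{thm}
\begin{proof}
Every weight $\nu$ of $F$ satisfies $|\nu|^2\leq|b|^2$, with equality only if $\nu$
is extremal. For extremal weights $\nu,\nu'$, with weight vectors
$w_\nu,w_{\nu'}$, we have $w_{\nu'}\in U(\n)w_\nu$ if and only if
$M(\nu-\de)\subset M(\nu'-\de)$. Indeed, both conditions describe the Bruhat order
on the Weyl group orbit. The first does so because $U(\n)w_\nu$ is the linear span
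of the Schubert variety of $\nu$ (see~\cite{BGG}), and the second does so by
\S\ref{verma}.

Let $E$ be the quotient of $U(\n)w_b$ by the submodule of vectors $v$ with
$\langle w^*_a,U(\n)v\rangle=0$. Then $w_b$ and $w_a$ survive in $E$, and by
primitivity no other extremal vector does. Hence $c(\ga)>0$ for every weight
$b+\ga\neq a,b$ of $E$. This proves the first assertion.

Twist $E$ by $\C_{-\de}$, and normalize $w_a$ by $\langle w_a^*,w_a\rangle=1$. Then
$w_a$ spans a submodule $\C_\lam$. The functor $\bar U\otimes_{U(\bo)}-$ is exact,
and the quadratic Casimir element of $\bar U$ defines an endomorphism $C$ of
$\bar U\otimes_{U(\bo)}E$. It is given by~\eqref{casimir} with $f_\be$ in place of
$\jmath(f_\be)$. Put
\[
v=\sum\frac{f_{\be_1}\cdots f_{\be_\ell}\otimes e_{\be_\ell}\cdots e_{\be_1}w_b}
{c(\be_1)\cdots c(\be_1+\cdots+\be_\ell)}.
\]
Here we sum over all sequences, including the empty one, whose total is not $k\al$
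and for which $e_{\be_\ell}\cdots e_{\be_1}w_b\neq0$ in $E$. The terms of
$(C-|b|^2)v$ cancel in pairs, except those at the top weight, and so
\[
(C-|b|^2)v=2\,\Omega\otimes w_a.
\]

Let $X\in\n$. Then $Xv\in\bar U\otimes\n E$, and
$(C-|b|^2)Xv=2X\Omega\otimes w_a$. On $\bar U\otimes(\n E/\C w_a)$ the map
$C-|b|^2$ is triangular with nonzero diagonal entries, so $Xv\in\bar U\otimes w_a$.
But $C-|b|^2$ vanishes on that submodule. Hence $X\Omega\otimes w_a=0$. The vector
$\Omega v_\lam\in\bar M(\lam)$ is therefore killed by $\n$. It defines a strongly
invariant operator, as in the proof of Proposition~\ref{reduction}.

Finally we show that the image of $\Omega$ in $U(\n_-)$ is nonzero, by evaluating
$\eps$ on it. Only sequences of simple roots contribute, and at least one occurs,
since $w_a\in U(\n)w_b$. It suffices to know that their numerators are all positive
multiples of one number.

By \cite[Theorem 5.8]{BZ}, for any sequence $i_1,\ldots,i_\ell$, the value of a
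generalized minor on $\exp(t_\ell e_{i_\ell})\cdots\exp(t_1e_{i_1})$ is a
polynomial in the $t_j$ with nonnegative coefficients. Here a generalized minor is
a suitably normalized matrix coefficient between extremal vectors of a fundamental
representation. Up to a constant, $g\mapsto\langle w_a^*,gw_b\rangle$ is a product
of generalized minors, and the numerator is its coefficient of
$t_1\cdots t_\ell$. Hence $\eps(\Omega)\neq0$.
\end{proof}

\section{Scope of the construction}\label{scope}

\subsection{Comparison with earlier formulae}
If $\al=\al_i$ is simple, then $\Theta_{\al,k}=f_i^k$. More generally, let $\al$ be
long and contain exactly one crossed simple root, with coefficient one. Then $N=k$,
and $\V_\mu$ occurs only once in $(\otimes^k\f^*)\otimes\V_\lam$
\cite[Theorem 6.1]{CDS}. So our $\pi$ is a multiple of the projection used there.

The Hasse diagrams in \cite[\S7]{CDS} display the arrows which that theorem misses.
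They are the horizontal arrows in Lagrangian contact and CR geometry, most of the
arrows for $G_2$, and the middle arrow in odd dimensional conformal geometry. Each
of them is given in closed form by~\eqref{Omega}, and each has an extension of the
form $\pi\circ D^{(N)}$ by Theorem~\ref{main}.

\subsection{Roots without multiplicities}\label{trees}
Suppose that no simple root occurs twice in $\al$. This holds for all roots in type
$A$, and for the short root in conformal geometry. The simple roots of $\al$ then
span a tree. Remove an edge $\{p,q\}$, and let $\be$ be the sum of the simple roots
on the side of $p$. Adding their equations shows that~\eqref{slope} is equivalent
to the relations
\[
\frac{x_p}{x_p-x_q}=\frac12+\frac{(\xi,\be)}{(\be_p,\be_q)},
\]
one for each edge. Thus $B_k(x)$ is completely explicit, for all $k$, whenever the
resulting $x_p$ are distinct and nonzero.

For $\al=\al_1+\al_2$ put
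\[
u=\frac{x_1}{x_1-x_2}=\frac12+\frac{(\xi(\lam),\al_1)}{(\al_1,\al_2)}.
\]
The coefficients of $B_k(x)$ are rational functions of $x_1/x_2$, bounded at $0$
and $\infty$, with no pole except at $1$. So they are polynomials in $u$, and we
may take $\Theta_{\al,k}=B_k(x)$ on the whole of $H_{\al,k}$. For $k=1,2$ this
gives~\eqref{example}. In rank two the same polynomials serve in types $A_2$, $B_2$
and $G_2$.

\subsection{Conformal geometry in dimension three}
Take type $B_2$, with the long simple root $\al_1$ crossed. The root
$\al=\al_1+\al_2$ is short, and the last paragraph gives all the operators attached
to it, including those with nonintegral weight.

For example, densities of weight $-\frac12$ have $(\lam,\al_1^\vee)=-\frac12$ and
$(\lam,\al_2^\vee)=0$. Then $k=2$ and $u=\frac34$. Put $X=f_1$, $Y=[f_2,X]$ and
$Z=[f_2,Y]$; these form a basis of $\m$. Since $f_2v_\lam=0$ in $\bar M(\lam)$,
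formula~\eqref{example} gives
\[
4\,\Theta_{\al,2}\,v_\lam=(XZ+ZX-Y^2)\,v_\lam.
\]
This is a multiple of the trace of $D^{(2)}$, which is the Yamabe operator.

\subsection{Limits of the results}
The word `standard' cannot be omitted from Theorem~\ref{main}. In even dimension
$n\geq4$, the powers $\Delta^m$ of the Laplacian with $m>n/2$ are invariant on the
flat model, but have no conformally invariant curved analogues~\cite{Gr,GH}. We do
not address the question of which nonstandard operators extend.

The extensions are not unique in general, and two choices of $\Theta$ may differ by
curvature terms. Although Theorem~\ref{universal}(i) gives a finite formula at each
weight, we have no closed expression for the polynomial $\Theta_{\al,k}$ that is
valid for all roots. It can always be computed from the linear system given
by~\eqref{action}, which Theorem~\ref{universal}(ii) shows to be solvable.

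\end{document}
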